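\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\hbox{ {\vrule height .22cm}{\leaders\hrule\hskip.2cm} }}

\begin{document}

\title{Uniform measures and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
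\maketitle

\begin{abstract}
A measure is $n$-uniform if every ball centered on its support has the mass of an $n$-dimensional Euclidean ball of the same radius. Even when this is asked only of small balls, the examples in the literature are locally products of planes, $2$-spheres and $3$-dimensional circular cones such as the Kowalski-Preiss cone.

We show that the Kowalski-Preiss cone is the first member of a family indexed by the compact simple Lie algebras. An algebra of dimension $n$ gives an algebraic cone that is locally $n$-uniform outside a set of dimension at most $n-8$, has a singular set of dimension $n-3$, and is nowhere locally a product. We compute the measure of its balls exactly. We also show that every adjoint orbit is locally uniform. In the opposite direction, we prove that for $n\geq 4$, and in every codimension, an $n$-uniform cone with homogeneous spherical component is flat.
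\end{abstract}

\section{Introduction}

This paper is about the shapes that the support of an $n$-uniform measure can take when $n\geq 4$ and the codimension is arbitrary. A non-zero Radon measure $\mu$ in $\RR^d$ is $n$-uniform if, after normalization,
\begin{equation}\label{uniform}
\mu(B(x,r))=\omega_n r^n
\end{equation}
for all $x\in\supp(\mu)$ and all $r>0$, where $\omega_n$ is the volume of the unit ball of $\RR^n$. It is locally $n$-uniform if \eqref{uniform} holds for small radii (see Definition \ref{localdef}). Uniform measures are the blow-ups in Preiss' proof that measures with positive finite density are rectifiable \cite{P}. They also govern the regularity theory of \cite{DKT} and \cite{PTT}. Their classification is a long-standing problem; see \cite{Ma} and \cite{EG}.

Preiss showed that $n$-uniform measures are flat for $n\leq 2$. He also showed that $\HH^3$ restricted to the Kowalski-Preiss cone (or KP cone)
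\[
C=\{x\in\RR^4 \,;\, x_4^2=x_1^2+x_2^2+x_3^2\}
\]
is $3$-uniform. In codimension one nothing else occurs.

\begin{theorem}[\cite{KoP}]
Up to an isometry, the support of an $n$-uniform measure in $\RR^{n+1}$ is a hyperplane or $C\times\RR^{n-3}$.
\end{theorem}

In arbitrary codimension, Nimer \cite{N1} proved that the singular set of an $n$-uniform measure has dimension at most $n-3$. In \cite{N2} she traced the uniformity of $C$ to Archimedes' theorem, which says that round $2$-spheres are locally $2$-uniform, and she constructed infinitely many $3$-uniform cones over unions of $2$-spheres. Every uniform or locally uniform measure that we have found in the literature is, near its regular points, a product of a plane, of $2$-spheres and of cones over $2$-spheres. It is therefore natural to ask whether \eqref{uniform} has any building blocks of dimension greater than three.

We show that locally it has infinitely many. Let $G$ be a compact connected Lie group whose Lie algebra $\g$ is semisimple, of dimension $n$, and carries an invariant inner product. Let $\tf\subset\g$ be a maximal abelian subalgebra, $W$ the Weyl group and $\Pi$ the product of the positive roots. We consider the algebraic cone
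\begin{equation}\label{cone}
\Sigma_{\g}=\{(X,\lambda)\in\g\oplus\tf \,;\, X\in\Ad(G)\lambda\}.
\end{equation}
For $\g=\mathfrak{su}(2)$ its equation is $|X|=|\lambda|$, so it is the KP cone.

\begin{theorem}\label{maincone}
Let $\g$ be simple of rank at least two and let $\mu=\HH^n\res\Sigma_\g$.
\begin{enumerate}
\item If $x=(X,\xi)\in\Sigma_\g$ and $\Pi(\xi)\neq0$, then for all $r>0$
\begin{equation}\label{formula}
\mu(B(x,r))=\omega_n\sum_{w\in W}\frac{\Pi\left(\frac{\xi+w\xi}{2}\right)}{\Pi(\xi)}\left(r^2-\frac{|\xi-w\xi|^2}{2}\right)_+^{n/2}.
\end{equation}
\item The set $\mathcal{B}$ of points of $\Sigma_\g$ where the density of $\mu$ differs from $1$ is a closed cone of dimension at most $n-8$. There is $c>0$ such that
\[
\mu(B(x,r))=\omega_nr^n\quad\mbox{for all } x\in\Sigma_\g \mbox{ and } r\leq c\,\dist(x,\mathcal{B}).
\]
\item The singular set of $\mu$ has dimension $n-3$. At each singular point outside $\mathcal{B}$, the tangent cone is a product of KP cones and a plane.
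\item No open piece of $\Sigma_\g$ is a product.
\end{enumerate}
\end{theorem}

Here a product means a set $M_1\times M_2$, where $M_1$ and $M_2$ have positive dimension and lie in complementary orthogonal subspaces.

The first new cone has codimension two. It consists of the pairs formed by a traceless Hermitian $3\times3$ matrix and a list of its eigenvalues:
\[
\Sigma_{\mathfrak{su}(3)}=\{(X,\lambda)\in\RR^8\oplus\RR^2 \,;\, \tr X^2=\lambda_1^2+\lambda_2^2+\lambda_3^2,\ \det X=\lambda_1\lambda_2\lambda_3\},
\]
where $\RR^2$ is the plane $\lambda_1+\lambda_2+\lambda_3=0$. It satisfies \eqref{uniform} with $n=8$ at each of its points, singular or not, for all $r\leq\frac{\sqrt3}{2}|x|$.

Archimedes' theorem extends in the same way, and gives compact smooth examples with no exceptional set.

\begin{theorem}\label{mainorbit}
Let $\xi\in\tf\setminus\{0\}$ and let $O=\Ad(G)\xi$ have dimension $2k$. Then
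\[
\HH^{2k}(O\cap B(x,r))=\omega_{2k}r^{2k}
\]
for all $x\in O$ and all $r\leq\min\{|\xi-w\xi| \,;\, w\in W,\ w\xi\neq\xi\}$. If $\g$ is simple, no open piece of $O$ is a product.
\end{theorem}

Theorem \ref{mainorbit} suggests looking for new uniform measures among cones over orbits, which is how many minimal cones were found. Such a cone would have an isolated singularity, and for $n\geq4$ it would give a singularity of a new kind. Our last theorem rules this out for every compact group and every representation.

\begin{theorem}\label{mainrigid}
Let $n\geq3$ and let $M\subset S^{d-1}$ be an $(n-1)$-dimensional orbit of a compact connected subgroup of $O(d)$. Let $C(M)$ be the cone over $M$. Suppose that for some $x\in C(M)\setminus\{0\}$ and all small $r>0$,
\[
\HH^n(C(M)\cap B(x,r))=\omega_nr^n .
\]
Then either $M$ is a great sphere, or $n=3$ and $M$ is a round $2$-sphere.
\end{theorem}

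\begin{corollary}\label{globalrigid}
Let $\mu$ be an $n$-uniform measure in $\RR^d$, $n\geq4$. If $\supp(\mu)$ contains an open piece of a cone $C(M)$ over such an orbit, then $\mu$ is flat. In particular, a conical $n$-uniform measure whose spherical component is carried by finitely many orbits of compact subgroups of $O(d)$ is flat.
\end{corollary}

Theorem \ref{mainrigid} is sharp in the amount of symmetry it assumes. When $\g$ has rank two, the generic orbits of $G$ have codimension one in the intersection of $\Sigma_\g$ with the unit sphere, and $\Sigma_\g$ is locally uniform away from its vertex.

We do not solve the global classification problem, and we do not obtain a new globally uniform measure. The cones of Theorem \ref{maincone} have density less than $1$ at the origin, and \eqref{formula} says exactly how \eqref{uniform} fails for large balls. They do show that a classification in higher codimension cannot follow from the local equations, even for algebraic cones whose non-zero singular points are all of KP type. Corollary \ref{sofive} goes further: it exhibits a measure that satisfies \eqref{uniform} for all radii at every point of $\Sigma_{\mathfrak{so}(5)}$, and fails it only on a plane.

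We now describe the proofs and their sources. Section 3 treats adjoint orbits. The squared distance to a point of the orbit is a component of a moment map, so Theorem \ref{mainorbit} is an instance of the phenomenon discovered by Duistermaat and Heckman \cite{DH}. Only its application to uniform measures is new.

Section 4 treats the cones. The variety \eqref{cone} is the compact form of the fiber product $\g\times_{\tf/W}\tf$, a classical object of Lie theory. Following \cite{P}, we integrate Gaussians against $\mu$. A formula of Harish-Chandra \cite{HC} turns these integrals into Gaussian averages of the harmonic polynomial $\Pi$, which gives \eqref{formula}. Every term of \eqref{formula} that comes from an element of order two vanishes. This is the reason why the cones are uniform across their singularities.

Section 5 proves Theorem \ref{mainrigid}. We show that the measures of small balls in $M$ determine the volume growth of the complexification of $M$. The complex tubes that we use are extrinsic analogues of the Grauert tubes of \cite{GSt}. Uniformity forces the complexification to grow as fast as a quadric. We read this growth on a divisor at infinity, as is usual in counting problems \cite{CT}, and show that only spheres attain it. This last step is in the spirit of the Kobayashi-Ochiai characterization of quadrics \cite{KO}, although it does not use that theorem.

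\section{Preliminaries}

\subsection{Uniform and locally uniform measures}

Balls are open and $\HH^n$ agrees with Lebesgue measure on $n$-planes. The density of $\mu$ at $x$ is $\lim_{r\to0}\mu(B(x,r))/(\omega_nr^n)$. As in \cite{N1}, a point of the support is singular if the tangent measure there is not flat, and the spherical component of a conical measure is $\HH^{n-1}\res(\supp(\mu)\cap S^{d-1})$.

\begin{definition}\label{localdef}
A Radon measure $\mu$ is locally $n$-uniform in an open set $U$ if for every compact $K\subset U\cap\supp(\mu)$ there is $r_K>0$ such that \eqref{uniform} holds for all $x\in K$ and $r\leq r_K$.
\end{definition}

\begin{theorem}[\cite{KiP}]\label{KiP}
If $\mu$ is $n$-uniform with support $\Sigma$, then $\mu=\HH^n\res\Sigma$, and $\Sigma$ is an analytic $n$-dimensional submanifold near $\HH^n$-almost all of its points.
\end{theorem}

For a measure $\mu$ of polynomial growth we set
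\[
U_\mu(x,s)=\left(\frac s\pi\right)^{n/2}\int e^{-s|x-y|^2}\,d\mu(y),\qquad s>0.
\]
This function is real analytic in $x$. It equals $1$ on the support if $\mu$ is $n$-uniform.

\begin{lemma}\label{laplace}
If $U_\mu(x,s)$ equals a finite sum $\sum_jc_je^{-sb_j}$, with $b_j\geq0$, for all $s>0$, then $\mu(B(x,r))=\omega_n\sum_jc_j(r^2-b_j)_+^{n/2}$.
\end{lemma}

\begin{proof}
We have $\int e^{-s|x-y|^2}d\mu(y)=s\int_0^\infty e^{-st}\mu(B(x,\sqrt t))\,dt$ and
\[
s\int_0^\infty e^{-st}\,\omega_n(t-b)_+^{n/2}\,dt=\left(\frac\pi s\right)^{n/2}e^{-sb}.
\]
The Laplace transform is injective, and both sides of the claimed identity are left continuous in $r$.
\end{proof}

\begin{lemma}\label{analytic}
Let $N$ be a real analytic submanifold of a Euclidean space and $\nu$ a measure on $N$ with analytic density. Let $f\geq0$ be a proper analytic function on $N$. Then $t\mapsto\nu(\{f<t\})$ is analytic on every open interval of regular values of $f$.
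\end{lemma}

\begin{proof}
Near a regular level $\{f=t_0\}$, the flow of $\nabla f/|\nabla f|^2$ is analytic and maps levels to levels. So the derivative of our function is the integral, over the compact manifold $\{f=t_0\}$, of a density that depends analytically on the point and on $t$.
\end{proof}

\subsection{Compact Lie algebras}

The following facts are standard; see \cite{Kn} and \cite{Hu}. Let $\ell=\dim\tf$, let $\Phi^+$ be the set of positive roots and let $m=|\Phi^+|$. There is an orthogonal decomposition $\g=\tf\oplus\bigoplus_{\alpha\in\Phi^+}\g_\alpha$. Each $\g_\alpha$ is a plane on which $[\lambda,\cdot\,]$, for $\lambda\in\tf$, acts as $\alpha(\lambda)$ times a rotation by a right angle. Thus $n=\ell+2m$. If $\g$ is simple, $\Phi^+$ is not a union of two non-empty, mutually orthogonal subsets.

Every adjoint orbit meets $\tf$ in exactly one orbit of $W$, and $\g/G$ is homeomorphic to $\tf/W$. The polynomial $\Pi=\prod_{\alpha\in\Phi^+}\alpha$ is harmonic. An element $\xi\in\tf$, and every element of its adjoint orbit, is called regular if $\Pi(\xi)\neq0$. This holds exactly when the stabilizer $W_\xi$ is trivial. In general the centralizer of $\xi$ splits orthogonally as $\g_\xi=\mathfrak{z}_\xi\oplus\s_\xi$, with $\mathfrak{z}_\xi\subset\tf$ central and $\s_\xi$ semisimple, and $W_\xi$ is the Weyl group of $\s_\xi$.

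The degrees $d_1,\dots,d_\ell\geq2$ of the basic invariants satisfy $|W|=\prod d_i$ and $m=\sum(d_i-1)$. They all equal $2$ only if $\g$ is a sum of copies of $\mathfrak{su}(2)$. Since $d<2^{d-1}$ for $d\geq3$, we get
\begin{equation}\label{degrees}
|W|\leq2^m,\quad\mbox{with equality if and only if } \g=\mathfrak{su}(2)\oplus\dots\oplus\mathfrak{su}(2).
\end{equation}
A simple algebra other than $\mathfrak{su}(2)$ has dimension at least $8$, and its Weyl group contains an element of order at least $3$.

\begin{theorem}[\cite{HC}]\label{HC}
If $u$ is a smooth $\Ad(G)$-invariant function on $\g$, then $\Pi\,(\Delta_\g u)|_\tf=\Delta_\tf(\Pi\,u|_\tf)$.
\end{theorem}

\begin{corollary}\label{heat}
If $F$ is a bounded continuous $\Ad(G)$-invariant function on $\g$, then for $\xi\in\tf$ and $s>0$,
\[
\Pi(\xi)\left(\frac s\pi\right)^{n/2}\int_\g e^{-s|X-\xi|^2}F(X)\,dX=\left(\frac s\pi\right)^{\ell/2}\int_\tf e^{-s|\lambda-\xi|^2}\Pi(\lambda)F(\lambda)\,d\lambda.
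\]
\end{corollary}

\begin{proof}
Take $1/(4s)$ as the time variable. By Theorem \ref{HC}, both sides solve the heat equation on $\tf$. They have polynomial growth and the same initial value $\Pi F$, so they agree.
\end{proof}

\subsection{Complex orbits}

On $\CC^d$ we write $z\cdot z'=\sum z_iz_i'$ for the bilinear product and $|z|^2=z\cdot\bar z$. A compact connected group $\Gamma\subset O(d)$ has a complexification $\Gamma_\CC\subset SO(d,\CC)$, which is a connected reductive group.

\begin{theorem}[\cite{KN}]\label{KN}
Suppose that $v\in\CC^d$ is a critical point of $|z|^2$ on $Z=\Gamma_\CC v$. Then $Z$ is a closed algebraic subvariety of $\CC^d$. Moreover the set of critical points of $|z|^2$ on $Z$ is $\Gamma v$, and it is the set where $|z|^2$ is minimal.
\end{theorem}

The hypothesis holds for every real $v$, because the Lie algebra of $\Gamma_\CC$ consists of skew-symmetric matrices.

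\begin{theorem}[\cite{Hi}]\label{Hi}
Let $Z\subset\CC^d$ be a smooth irreducible closed subvariety. Then $Z$ is the complement of a simple normal crossings divisor in a smooth projective variety $\overline Z$, and the inclusion of $Z$ extends to a morphism $\overline Z\to\CC\mathbb{P}^d$.
\end{theorem}

\section{The smooth case: adjoint orbits}

\begin{proof}[Proof of Theorem \ref{mainorbit}]
By homogeneity we may take $x=\xi$. The orbit carries the invariant symplectic form whose value at $y$ on the vectors $[Y,y]$ and $[Y',y]$ is $\langle y,[Y,Y']\rangle$. The Liouville measure and $\HH^{2k}\res O$ are both invariant, hence proportional. The function
\[
f(y)=|y-\xi|^2=2|\xi|^2-2\langle\xi,y\rangle
\]
is a Hamiltonian for a one-parameter subgroup of the torus $\exp\tf$, and this torus fixes $\xi$. By the equivariant Darboux theorem (see \cite{GS}), there are symplectic coordinates centered at $\xi$ in which the torus acts linearly. In these coordinates $f$ is a quadratic form. It is positive definite since $f>0$ away from $\xi$. Therefore $\HH^{2k}(O\cap B(\xi,r))=cr^{2k}$ for small $r$, and $c=\omega_{2k}$ because $O$ is smooth.

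A point $y\in O$ is critical for $f$ exactly when $[y,\xi]=0$. The identity component of the centralizer of $\xi$ preserves $f$ and moves such a $y$ into $\tf\cap O=W\xi$. So the critical values of $f$ are the numbers $|\xi-w\xi|^2$. By Lemma \ref{analytic}, the identity extends up to the first positive one.

Now let $\g$ be simple. Let $\mathcal{P}$ be the set of orthogonal projections of $\g$ that preserve every tangent space of $O$. If an open piece of $O$ is a product, the projection onto the first factor belongs to $\mathcal{P}$, by analyticity. It is therefore enough to show that $\mathcal{P}=\{0,I\}$.

Let $P\in\mathcal{P}$. Since $y$ is normal to $O$ at $y$, so is $Py$. The derivative of this normal field in a tangent direction $v$ is the tangent vector $Pv$. Thus the field is parallel in the normal bundle and its shape operator is $-P$. By the Ricci equation, this operator commutes with all shape operators. Hence any two elements of $\mathcal{P}$ commute on each tangent space. The tangent spaces span a non-zero ideal, that is, all of $\g$. So $\mathcal{P}$ is a commuting family of projections, and is finite. The connected group $G$ acts on $\mathcal{P}$ by conjugation and must fix each element. The range of $P$ is then an ideal, so $P=0$ or $P=I$.
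\end{proof}

Up to a translation, the set of Hermitian projections of rank one in $\CC^{k+1}$ is an adjoint orbit of $SU(k+1)$. This copy of $\CC\mathbb{P}^k$ satisfies \eqref{uniform} for all radii up to its diameter, and for $k=1$ it is the sphere of Archimedes. So there are compact locally uniform manifolds which are not products in every even dimension.

\begin{remark}
Adjoint orbits are not the only compact homogeneous examples. Let
\[
N=\left\{\tfrac12(1,a)\otimes(1,b) \,;\, a\in S^2,\ b\in S^4\right\}\subset\RR^4\otimes\RR^6 .
\]
For $x,x'\in N$ we have $|x-x'|^2=2-2t_1t_2$, where $t_1=\frac12(1+a\cdot a')$ and $t_2=\frac12(1+b\cdot b')$. Fix $x$ and distribute $x'$ according to the invariant probability measure. Then $t_1$ and $t_2$ are independent, with densities $1$ and $6t(1-t)$ on $[0,1]$. Their product has density $\int_u^16(1-t)\,dt=3(1-u)^2$, a classical identity for beta variables. Hence $\HH^6(N\cap B(x,r))$ is proportional to $r^6$ for $r\leq\sqrt2$, and $N$ is locally $6$-uniform. But $N$ is diffeomorphic to $S^2\times S^4$, which has no symplectic form.
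\end{remark}

\section{The singular case: the cone of a Lie algebra}

In this section $\g$ is semisimple and $\mu=\HH^n\res\Sigma_\g$. The group $G$ acts isometrically on $\Sigma_\g$ through the first component. So it suffices to study $\mu$ at the points $(\xi,\xi)$, $\xi\in\tf$.

The elements $\xi\in\tf$ with a given centralizer $\g_\xi$ form an open subset of $\mathfrak{z}_\xi$, and only finitely many centralizers occur. The corresponding points of $\Sigma_\g$ form a stratum of dimension
\begin{equation}\label{strata}
(n-\dim\g_\xi)+\dim\mathfrak{z}_\xi=n-\dim\s_\xi .
\end{equation}
In particular, the points $(X,\lambda)$ with $\lambda$ regular are dense in $\Sigma_\g$ and carry all of $\mu$.

We start by expressing $\mu$ in terms of Lebesgue measure on $\g$.

\begin{lemma}\label{area}
For $X\in\g$, let $\lambda(X)$ be the point of the closed positive Weyl chamber that is conjugate to $X$. For every Borel function $f\geq0$,
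\[
\int f\,d\mu=2^{\ell/2}\int_\g\sum_{w\in W}f(X,w\lambda(X))\,dX .
\]
In particular $\mu(B(0,r))=2^{-m}|W|\,\omega_nr^n$.
\end{lemma}

\begin{proof}
Above the regular elements of $\g$, the cone is the disjoint union of the graphs of the smooth maps $w\lambda(\cdot)$. At a point of the open chamber, the differential of $\lambda(\cdot)$ is the identity on $\tf$, and it vanishes on $\tf^\perp$, which is the tangent space of the orbit. By invariance, each graph has Jacobian $2^{\ell/2}$ everywhere. The first claim is then the area formula. The second follows from it because $|(X,\lambda)|^2=2|X|^2$ on $\Sigma_\g$ and $n-\ell=2m$.
\end{proof}

\begin{proposition}\label{gauss}
If $\xi\in\tf$ is regular and $x=(\xi,\xi)$, then
\[
U_\mu(x,s)=\sum_{w\in W}\frac{\Pi\left(\frac{\xi+w\xi}2\right)}{\Pi(\xi)}\,e^{-s|\xi-w\xi|^2/2}.
\]
\end{proposition}

\begin{proof}
Let $F(X)=\sum_we^{-s|w\lambda(X)-\xi|^2}$. This function is bounded, continuous and invariant. On $\tf$ it equals $\sum_we^{-s|\lambda-w\xi|^2}$. By Lemma \ref{area} and Corollary \ref{heat},
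\begin{align*}
\Pi(\xi)\,U_\mu(x,s)&=2^{\ell/2}\,\Pi(\xi)\left(\frac s\pi\right)^{n/2}\int_\g e^{-s|X-\xi|^2}F(X)\,dX\\
&=\sum_{w\in W}\left(\frac{2s}\pi\right)^{\ell/2}\int_\tf e^{-s|\lambda-\xi|^2-s|\lambda-w\xi|^2}\,\Pi(\lambda)\,d\lambda .
\end{align*}
Now
\[
|\lambda-\xi|^2+|\lambda-w\xi|^2=2\left|\lambda-\frac{\xi+w\xi}2\right|^2+\frac{|\xi-w\xi|^2}2 .
\]
Each term is therefore $e^{-s|\xi-w\xi|^2/2}$ times the average of $\Pi$ against a radial probability density centered at $(\xi+w\xi)/2$. Since $\Pi$ is harmonic, this average is its value at the center.
\end{proof}

Next we identify the tangent cones.

\begin{lemma}\label{tangent}
Let $\xi\in\tf$ and $\s=\s_\xi$. The tangent measure of $\mu$ at $(\xi,\xi)$ is $\HH^n$ restricted to an isometric copy of $\RR^{n-\dim\s}\times\Sigma_\s$. It is flat if and only if $\s=0$.
\end{lemma}

\begin{proof}
For $Y\in\g_\xi^\perp$, $Q\in\g_\xi$ and $\eta\in\tf$, let
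\[
\Psi(Y,Q,\eta)=\big(\Ad(e^Y)(\xi+Q),\,\xi+\eta\big).
\]
The differential of $\Psi$ at the origin is $(Y,Q,\eta)\mapsto([Y,\xi]+Q,\eta)$, so $\Psi$ is a local diffeomorphism.

Let $G_\xi$ be the connected subgroup with Lie algebra $\g_\xi$. The element $Q$ is conjugate under $G_\xi$ to some $\eta'\in\tf$. Then $\Psi(Y,Q,\eta)\in\Sigma_\g$ exactly when $\xi+\eta=w(\xi+\eta')$ for some $w\in W$. If $Q$ and $\eta$ are small, this forces $w\in W_\xi$. So near the origin, $\Psi^{-1}(\Sigma_\g)$ is the cone $\{Q\in\Ad(G_\xi)\eta\}$. The differential of $\Psi$ maps this cone onto the orthogonal product
\[
\g_\xi^\perp\times\{(\zeta,\zeta) \,;\, \zeta\in\mathfrak{z}_\xi\}\times\Sigma_\s .
\]
By the area formula, the rescalings of $\mu$ converge to $\HH^n$ on this product. If $\s\neq0$, the projection $\Sigma_\s\to\s$ has generic fibers of finite cardinality $|W_\xi|\geq2$, so $\Sigma_\s$ is not a plane.
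\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem \ref{maincone}]
Part 1 follows from Proposition \ref{gauss} and Lemma \ref{laplace}.

By Lemmas \ref{area} and \ref{tangent} and by \eqref{degrees}, the density at $(X,\xi)$ equals $1$ exactly when $\s_\xi$ is a sum of copies of $\mathfrak{su}(2)$, possibly empty. Equivalently, every $w\in W_\xi$ satisfies $w^2=1$. Thus $\mathcal{B}$ is the zero set of the continuous function
\[
\rho(X,\xi)=\frac1{\sqrt2}\min\{|\xi-w\xi| \,;\, w\in W,\ w^2\neq1\}.
\]
On $\mathcal{B}$ we have $\dim\s_\xi\geq8$, so $\dim\mathcal{B}\leq n-8$ by \eqref{strata}. The singular points are those with $\s_\xi\neq0$, and $\s_\xi=\mathfrak{su}(2)$ when exactly one positive root vanishes at $\xi$. Together with \eqref{strata} and Lemma \ref{tangent}, this proves part 3.

We turn to the identity in part 2. If $w$ has order two, it fixes $\xi+w\xi$. This vector is then not regular, and the term of \eqref{formula} indexed by $w$ vanishes. If $w^2\neq1$, the term indexed by $w$ vanishes for $r\leq\rho(x)$. Only $w=1$ remains, so
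\begin{equation}\label{small}
\mu(B(x,r))=\omega_nr^n\quad\mbox{for } r\leq\rho(x),
\end{equation}
whenever $\xi$ is regular. For a general $x$ and $r<\rho(x)$, choose points $x_j\in\Sigma_\g$ with regular second component and $\delta_j=|x_j-x|\to0$. The inclusions $B(x_j,r-\delta_j)\subset B(x,r)\subset B(x_j,r+\delta_j)$ give \eqref{small} at $x$, and the case $r=\rho(x)$ follows by monotone convergence.

It remains to bound $\rho$ from below. Let $x=(\Ad(g)\xi,\xi)$ and let $w$ realize the minimum defining $\rho(x)$. Let $\xi'$ be the projection of $\xi$ onto the fixed space of $w$. Then $x'=(\Ad(g)\xi',\xi')$ lies in $\mathcal{B}$. The order of $w$ is at most $|W|$, so $|\xi-w\xi|\geq2\sin(\pi/|W|)\,|\xi-\xi'|$. This says that $\rho(x)\geq\sin(\pi/|W|)\,|x-x'|$, and part 2 is proved.

For part 4 we compute the shape operators at $(\xi,\xi)$, with $\xi$ regular. We use the parametrization $(Y,\lambda)\mapsto(\Ad(e^Y)\lambda,\lambda)$, where $Y=\sum Y_\alpha\in\tf^\perp$. The tangent space is the sum of $\tf^\perp$ and of the diagonal $\{(\lambda,\lambda) \,;\, \lambda\in\tf\}$. The normal vectors are the vectors $(\beta,-\beta)$, $\beta\in\tf$. Second derivatives involving $\lambda$ have no normal component, and
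\[
\langle[Y,[Y,\xi]],\beta\rangle=-\sum_\alpha\alpha(\xi)\alpha(\beta)|Y_\alpha|^2,\qquad|[Y,\xi]|^2=\sum_\alpha\alpha(\xi)^2|Y_\alpha|^2 .
\]
So the shape operator of $(\beta,-\beta)$ is zero on the diagonal and is multiplication by $-\alpha(\beta)/\alpha(\xi)$ on $\g_\alpha$.

Suppose that an open piece of the regular part is a product $M_1\times M_2$. The normal space splits orthogonally as $N_1\oplus N_2$. All shape operators preserve $TM_1$ and $TM_2$, those of $N_1$ vanish on $TM_2$, and those of $N_2$ vanish on $TM_1$. Hence each $\g_\alpha$ lies in $TM_i$ for some $i$, and then $\alpha$ vanishes on $N_{3-i}$. This divides $\Phi^+$ into two mutually orthogonal subsets. Since $\g$ is simple, one of them is empty, say the second. On a smaller open set, $M_2$ is then a piece of a plane and $TM_2$ lies in the common kernel of the shape operators. A fixed non-zero vector $(Q,\eta)\in TM_2$ has $|Q|=|\eta|\neq0$, and $Q$ commutes with every $X$ in an open subset of $\g$. This is impossible since $\g$ has trivial center.
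\end{proof}

In rank two the formula depends only on $|x|$.

\begin{corollary}\label{ranktwo}
Let $\g$ be $\mathfrak{su}(3)$, $\mathfrak{so}(5)$ or $\g_2$, so that $m=3,4,6$ and $n=8,10,14$ respectively. For all $x\in\Sigma_\g\subset\RR^{n+2}$ and all $r>0$,
\[
\mu(B(x,r))=\omega_n\sum_{k=0}^{m-1}(-1)^k\cos^m\frac{\pi k}m\left(r^2-|x|^2\sin^2\frac{\pi k}m\right)_+^{n/2}.
\]
In particular \eqref{uniform} holds for $r\leq|x|\sin(\pi/m)$.
\end{corollary}

\begin{proof}
Identify $\tf$ with $\CC$ so that $\Pi(\xi)$ is a multiple of $\operatorname{Im}\xi^m$. The reflections contribute nothing to \eqref{formula}. For the rotation $w=e^{2\pi ik/m}$ we have
\[
\left(\frac{1+w}2\right)^m=(-1)^k\cos^m\frac{\pi k}m,\qquad\frac{|\xi-w\xi|^2}2=|x|^2\sin^2\frac{\pi k}m .
\]
The identity extends to singular points by approximation, as \eqref{small} did.
\end{proof}

For $\mathfrak{so}(5)$ the missing mass is exactly half of the mass of a plane.

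\begin{corollary}\label{sofive}
Let $\g=\mathfrak{so}(5)$ and $\tilde\mu=\HH^{10}\res\Sigma_\g+\frac12\HH^{10}\res(\g\times\{0\})$. Then $\tilde\mu(B(x,r))=\omega_{10}r^{10}$ for all $x\in\Sigma_\g$ and all $r>0$.
\end{corollary}

\begin{proof}
Corollary \ref{ranktwo} gives $\mu(B(x,r))=\omega_{10}r^{10}-\frac12\omega_{10}(r^2-\frac12|x|^2)_+^5$. The squared distance from $x$ to the plane $\g\times\{0\}$ is $\frac12|x|^2$.
\end{proof}

\section{The homogeneous case: rigidity of the spherical component}

In this section $\Gamma\subset O(d)$ is a compact connected group, $v$ is a unit vector, and $M=\Gamma v$ has dimension $k=n-1\geq2$.

Let $Z=\Gamma_\CC v$. This is a connected complex manifold of dimension $k$, invariant under conjugation and contained in $\{z\cdot z=1\}$. It is closed by Theorem \ref{KN}. Since $T_vZ=T_vM\otimes\CC$, a holomorphic identity that holds on $M$ holds on all of $Z$.

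The bilinear product induces a holomorphic metric on $Z$, given in holomorphic coordinates $\zeta$ by $g_{ij}=\partial_iz\cdot\partial_jz$. It is non-degenerate at $v$, and hence everywhere by invariance. We define
\[
d\nu=|\det g|\,d\mathcal{L}^{2k}(\zeta),\qquad V(t)=\nu(\{z\in Z \,;\, |z|^2<t\}).
\]
The measure $\nu$ does not depend on the coordinates and has analytic density.

\subsection{From small balls to complex volume growth}

Our first goal is to relate $\nu$ to the distribution of distances in $M$.

\begin{lemma}\label{tube}
There is a function $f$, analytic near $0$, such that for small $r>0$
\begin{align*}
(\HH^k\times\HH^k)(\{(x,y)\in M\times M \,;\, |x-y|<r\})&=r^kf(r^2),\\
2^k\,\nu(\{z\in Z \,;\, |z-\bar z|<r\})&=r^kf(-r^2).
\end{align*}
\end{lemma}

\begin{proof}
On $Z$ we have $|z-\bar z|^2=2|z|^2-2$. By Theorem \ref{KN}, the second set therefore shrinks to $M$ as $r\to0$.

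Let $\mathrm{pr}$ be the nearest point projection onto $M$ and $P_q$ the orthogonal projection onto $T_qM$. Both are real analytic, so they extend holomorphically near $M$. Set
\[
q=\mathrm{pr}\left(\frac{z+z'}2\right),\qquad\eta=P_q(z-z').
\]
At a point of the diagonal of $M$, the differential of $(z,z')\mapsto(q,\eta)$ is $(a,a')\mapsto(\frac12(a+a'),a-a')$. So this map is a biholomorphism from a neighborhood of that diagonal in $Z\times Z$ onto a neighborhood of $M\times\{0\}$ in $TZ$. It commutes with conjugation, and it turns the exchange of $z$ and $z'$ into $\eta\mapsto-\eta$. Consequently $M\times M$ corresponds to $\{q\in M,\ \eta\in T_qM\}$, and $\{z'=\bar z\}$ corresponds to $\{q\in M,\ \eta\in iT_qM\}$.

Locally, let $\Omega=\sqrt{\det g}\,d\zeta$ be the holomorphic extension of the volume form of $M$, and let $d\eta$ be the corresponding volume form on the fibers of $TZ$. Define holomorphic functions $D$ and $J$ by
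\[
(z-z')\cdot(z-z')=D(q,\eta),\qquad\Omega(z)\wedge\Omega(z')=\pm J(q,\eta)\,\Omega(q)\wedge d\eta,
\]
with the sign chosen so that $J(q,0)=1$. Both functions are even in $\eta$ and real for real arguments, and $D=\eta\cdot\eta+O(|\eta|^4)$. On $\{z'=\bar z\}$ we have $D=-|z-\bar z|^2$, and the absolute value of $\Omega(z)\wedge\Omega(z')$ is $2^k\,d\nu$. So the two quantities in the lemma are the integrals over $q\in M$ of
\[
\int_{\{D(q,\eta)<r^2\}}J(q,\eta)\,d\eta\qquad\mbox{and}\qquad\int_{\{-D(q,i\eta)<r^2\}}J(q,i\eta)\,d\eta,
\]
where $\eta$ ranges over small vectors of $T_qM$.

We compute both in polar coordinates. Fix $q$ and a unit vector $\theta\in T_qM$. Near $0$, the equation $D(q,\varrho\theta)=r^2$ is solved by $\varrho=r\,b(r^2)$, with $b$ analytic and $b(0)=1$. Replacing $r$ by $ir$, we see that $-D(q,i\varrho\theta)=r^2$ is solved by $\varrho=r\,b(-r^2)$. Write $J(q,\varrho\theta)=j(\varrho^2)$. The two radial integrals are $r^k\varphi(r^2)$ and $r^k\varphi(-r^2)$, where
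\[
\varphi(t)=b(t)^k\int_0^1j\big(t\,b(t)^2\sigma^2\big)\,\sigma^{k-1}\,d\sigma .
\]
This function is analytic near $0$, uniformly in $(q,\theta)$. Integrating it over $\theta$ and $q$ gives $f$.
\end{proof}

For a round $k$-sphere of radius $\varrho$, the area formula shows that a ball of radius $\sqrt{2t}$ centered on the sphere has measure
\begin{equation}\label{cap}
\phi_\varrho(t)=k\omega_k\int_0^t\left(2u-\frac{u^2}{\varrho^2}\right)^{k/2-1}du,\qquad0\leq t\leq2\varrho^2 .
\end{equation}
We compare this with $\phi(t)=\HH^k(M\cap B(v,\sqrt{2t}))$.

\begin{proposition}\label{growth}
Under the hypothesis of Theorem \ref{mainrigid}, $\phi=\phi_1$ near $0$, and there is $c>0$ such that
\begin{equation}\label{V}
V(t)=c\int_1^t(u^2-1)^{k/2-1}\,du\quad\mbox{for all } t>1 .
\end{equation}
\end{proposition}

\begin{proof}
After a dilation and an element of $\Gamma$, we may assume that $x=v$. For $y\in M$ we have $|\varrho y-v|^2=(\varrho-1)^2+\varrho|y-v|^2$. So for $r<1$,
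\[
\HH^n(C(M)\cap B(v,r))=\int_{1-r}^{1+r}\varrho^k\,\phi\left(\frac{r^2-(\varrho-1)^2}{2\varrho}\right)d\varrho .
\]
With $\phi_1$ in place of $\phi$, the right-hand side is the measure of a flat ball. So for small $r$, the same integral with $\phi-\phi_1$ in place of $\phi$ vanishes. By homogeneity and Lemma \ref{tube}, $\phi-\phi_1$ is $t^{k/2}$ times an analytic function. If it did not vanish identically near $0$, it would have a strict sign for small $t>0$, which is impossible.

Lemma \ref{tube}, applied with $r^2=2t-2$, now shows that for $t$ close to $1$,
\[
V(t)=2^{-k}\,\HH^k(M)\,k\omega_k\int_0^{t-1}(2u+u^2)^{k/2-1}\,du .
\]
This is \eqref{V}. By Theorem \ref{KN}, the function $|z|^2$ is proper on $Z$ and has no critical value in $(1,\infty)$. So $V$ is analytic there by Lemma \ref{analytic}, and \eqref{V} holds for all $t>1$.
\end{proof}

\subsection{Orbits of maximal growth}

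By \eqref{V}, $V(t)$ grows like $t^{k-1}$. We now show that no orbit other than a sphere grows this fast.

\begin{proposition}\label{sphere}
If $V(t)\geq ct^{k-1}$ for some $c>0$ and all large $t$, then $M$ is a round sphere.
\end{proposition}

\begin{proof}
We first find a divisor at infinity that is responsible for the growth. Along this divisor, the Laplacian and the scalar curvature of $g$ turn out to be governed by a single constant $\kappa$. Comparing the two on $M$ shows that $M$ is umbilic.

\medskip
\emph{Step 1: the divisor.} Let $\overline Z$ be given by Theorem \ref{Hi}. Near a point of $\overline Z\setminus Z$, choose coordinates in which $\overline Z\setminus Z=\{\zeta_1\cdots\zeta_l=0\}$. Since $Z$ is closed in $\CC^d$, this set is the preimage of the hyperplane at infinity. Hence
\[
z=\zeta_1^{-b_1}\cdots\zeta_l^{-b_l}\,\hat z,
\]
with integers $b_i\geq1$ and $\hat z$ holomorphic and nowhere zero. The determinant of $g$ in the frame $\zeta_1\partial_1,\dots,\zeta_l\partial_l,\partial_{l+1},\dots,\partial_k$ is meromorphic, with no zeros or poles in $Z$. So it equals $\prod\zeta_i^{-2a_ib_i}$ times a nowhere zero holomorphic function, for some rational numbers $a_i$. It follows that $|z|^{-2a}\,d\nu$ is comparable to
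\[
\prod_{i\leq l}|\zeta_i|^{2b_i(a-a_i)-2}\,d\mathcal{L}^{2k},
\]
which is locally finite if $a>\max a_i$.

Cover $\overline Z\setminus Z$ by finitely many such charts. If all the $a_i$ were less than $k-1$, then $\int_Z|z|^{-2a}\,d\nu$ would be finite for some $a\in(0,k-1)$. This would give $V(t)\leq Ct^a$, a contradiction. So some component of $\overline Z\setminus Z$ has exponent $a\geq k-1$.

We work near a point of this component that lies on no other component. Take coordinates $(\tau,y^1,\dots,y^{k-1})$ in which it is $\{\tau=0\}$. Set $R=\tau^{-b}$, where $b$ is the order of the pole of $z$, and $y^0=\log R$. From now on, indices refer to the coordinates $y^0,\dots,y^{k-1}$. Thus $\det g$ is $R^{2a}$ times a nowhere zero holomorphic function.

For a function $u$ that is holomorphic except for a pole along $\{\tau=0\}$, write $u=O(R^p)$ if $|u|\leq C|R|^p$. Write $u=o(R^p)$ if $u=O(R^{p'})$ for some $p'<p$. The order of $u$ is the least $p$ such that $u=O(R^p)$. All coordinate derivatives preserve both classes, and
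\begin{equation}\label{euler}
\partial_0u=pu+o(R^p)\quad\mbox{if } u=O(R^p).
\end{equation}

Since $z$ has order $1$, we have $g_{ij}=O(R^2)$. Moreover $z\cdot\partial_jz=0$ and $\partial_0z=z+o(R)$, so
\begin{equation}\label{row}
g_{0j}=o(R^2)\quad\mbox{for all } j .
\end{equation}
By Cramer's rule, $g^{00}=O(R^{2(k-1-a)})$. Every other cofactor contains row $0$ or column $0$. As $a\geq k-1$, we get
\begin{equation}\label{inverse}
g^{00}=-\kappa+o(1),\qquad g^{ij}=o(1)\quad\mbox{for }(i,j)\neq(0,0).
\end{equation}
Here $\kappa$ is a holomorphic function of $y^1,\dots,y^{k-1}$, which vanishes if $a>k-1$.

\medskip
\emph{Step 2: the Laplacian.} The Laplacian of $M$ extends to $Z$ as
\[
\Delta u=\partial_i(g^{ij}\partial_ju)+\tfrac12\,g^{ij}\,\partial_i(\log\det g)\,\partial_ju .
\]
The functions $\partial_i\log\det g$ are bounded, and $\partial_0\log\det g=2a+o(1)$. So \eqref{euler} and \eqref{inverse} give
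\begin{equation}\label{lap}
\Delta u=-\kappa\,p(p+a)\,u+o(R^p)\quad\mbox{if } u=O(R^p).
\end{equation}

A $\Gamma$-equivariant map $M\to\RR^d$ is determined by its value at $v$. These maps therefore form a finite dimensional space, on which $-\Delta$ is symmetric and non-negative for the $L^2$ product. Decompose the position vector as
\[
x=\sum_jx_j,\qquad\Delta x_j=-\lambda_jx_j,
\]
with $x_j\neq0$ and distinct $\lambda_j\geq0$. By equivariance the functions $x_i\cdot x_j$ are constant. Thus $x_i\cdot x_j=0$ for $i\neq j$, and $x_j\cdot x_j=c_j>0$.

Each $x_j$ is obtained by applying a polynomial in $\Delta$ to $x$. Applying the same polynomial to $z$ gives a holomorphic map $z_j$ on $Z$, and these maps satisfy the same identities. Let $p_j$ be the order of $z_j$. Then $p_j\leq1$ by \eqref{lap}, and $p_j\geq0$ because $z_j\cdot z_j=c_j\neq0$. Comparing leading terms in \eqref{lap}, we find
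\[
\lambda_j=\kappa\,p_j(p_j+a).
\]
Since $z$ has order $1$, some $p_j$ equals $1$. For this $j$ the map $x_j$ is not constant, so $\lambda_j>0$. Hence $\kappa$ is a positive constant, and so $a=k-1$. It follows that $\lambda_j\leq k\kappa$ for every $j$.

The mean curvature vector of $M$ in $\RR^d$ is $H=\Delta x$. Since $|x|=1$, we have $k=|\nabla x|^2=-x\cdot\Delta x=\sum\lambda_jc_j$. Therefore
\begin{equation}\label{H}
|H|^2=\sum_j\lambda_j^2c_j\leq k^2\kappa .
\end{equation}

\medskip
\emph{Step 3: the scalar curvature.} Let $h=(g_{ij})_{i,j\geq1}$. We have $\det h=g^{00}\det g$, which is $R^{2k-2}$ times a nowhere zero holomorphic function. So $h/R^2$ is holomorphic and invertible up to $\{\tau=0\}$. We can thus write
\[
g=N^2(dy^0)^2+h_{ij}(dy^i+\beta^i\,dy^0)(dy^j+\beta^j\,dy^0).
\]
Here $N^{-2}=g^{00}=-\kappa+o(1)$, and $\beta^i=h^{ij}g_{0j}=o(1)$ by \eqref{row}. The shape operator of the slices $\{y^0=\mathrm{const}\}$ is
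\[
L=\frac1{2N}\,h^{-1}(\partial_0h-\mathcal{L}_\beta h)=\frac1N\,I+o(1),
\]
where $\mathcal{L}_\beta$ is the Lie derivative along the slice and we used \eqref{euler}. The Gauss and Riccati equations give the scalar curvature of $g$ as
\[
S=S_h-\tr(L^2)-(\tr L)^2-\frac2N(\partial_0-\beta^i\partial_i)\tr L-\frac2N\,\Delta_hN,
\]
where $S_h$ and $\Delta_h$ are the scalar curvature and the Laplacian of the slices. This is an algebraic identity in the derivatives of the metric, so it also holds for holomorphic metrics.

The first and last terms are $O(R^{-2})$. The fourth is $o(1)$, because $\tr L$ is a constant plus $o(1)$. Hence $S=-k(k-1)N^{-2}+o(1)$. But $S$ is constant on $Z$, since $\Gamma_\CC$ acts transitively and preserves $g$. So the scalar curvature of $M$ is
\begin{equation}\label{S}
S=k(k-1)\kappa .
\end{equation}

\medskip
\emph{Step 4: conclusion.} Let $A$ be the second fundamental form of $M$ in $\RR^d$ and $A^\circ$ its traceless part. The Gauss equation reads $S=|H|^2-|A|^2$. By \eqref{H} and \eqref{S},
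\[
|A^\circ|^2=|A|^2-\frac{|H|^2}k=\frac{k-1}k\left(|H|^2-k^2\kappa\right)\leq0 .
\]
So $M$ is totally umbilic. A compact connected totally umbilic submanifold of dimension at least two is a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrigid}]
By Propositions \ref{growth} and \ref{sphere}, $M$ is a round sphere of some radius $\varrho$, and $\phi_\varrho=\phi_1$ near $0$. By \eqref{cap}, either $k=2$ or $\varrho=1$. A sphere of radius $1$ contained in $S^{d-1}$ is a great sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{globalrigid}]
Let $\Sigma=\supp(\mu)$. By Theorem \ref{KiP}, the given piece of $C(M)$ contains a point $x\neq0$ near which $\Sigma$ is an $n$-dimensional manifold. The manifolds $\Sigma$ and $C(M)$ then coincide near $x$. So Theorem \ref{mainrigid} applies, and $C(M)$ is an $n$-plane $E$.

For each $s>0$, the analytic function $U_\mu(\cdot,s)$ equals $1$ on an open subset of $E$, and hence on all of $E$. On the other hand, $U_\mu(y,s)\to0$ as $s\to\infty$ if $y\notin\Sigma$. Thus $E\subset\Sigma$ and $\mu\geq\HH^n\res E$. These two measures agree on every ball centered at $x$, so they are equal.

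For the last assertion, note that one of the finitely many orbits meets $\Sigma$ in a set of positive $\HH^{n-1}$ measure. When these orbits make up $\Sigma\cap S^{d-1}$, as is meant in the statement, this orbit has dimension $n-1$. We apply the first assertion to one of its connected components.
\end{proof}

\end{document}
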